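\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,esint,a4wide,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Products of simplices in the lowest dimensions]{Products of simplices in subsets of the unit cube: polynomial bounds and the lowest dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le i\le n$ let $\Delta_i\subseteq\R^{d_i}$ be the vertex set of a non-degenerate $k_i$-dimensional simplex, and let $A\subseteq[0,1]^{d_1}\times\cdots\times[0,1]^{d_n}$ have measure at least $\delta$. We show that $A$ contains a product of isometric copies of $\lambda\Delta_1,\ldots,\lambda\Delta_n$ for all $\lambda$ in an interval whose length has an explicit lower bound in terms of $\delta$, as soon as $d_i\ge\max(k_i,2)$. This is the full range of dimensions. The length is at least $\delta^C$ unless some factor is a triangle in the plane, in which case a polynomial bound can fail. If arbitrary isometric copies of the product are allowed, a polynomial bound holds in dimension $k_1+\cdots+k_n+1$. These results improve both the bound and the dimension in a theorem of Durcik and Stip\v{c}i\'c.
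\end{abstract}
\maketitle

\section{Introduction}

Density theorems in Euclidean Ramsey theory assert that a large set contains copies of a given finite pattern at many scales \cite{Bou,CMP,DK,DS,LM,MS}. For products of simplices in a subset of the unit cube, one can ask how long an interval of scales is guaranteed by the measure of the set, and how few dimensions suffice. Our main result addresses both questions.

\begin{theorem}\label{main}
For $1\le i\le n$ let $k_i\ge1$, $d_i\ge\max(k_i,2)$, and $\Delta_i=\{0,v_i^1,\ldots,v_i^{k_i}\}$, where $v_i^1,\ldots,v_i^{k_i}\in\R^{d_i}$ are linearly independent. Call $\Delta_i$ a \emph{planar triangle} if $k_i=d_i=2$. There is a constant $C$ with the following property. If $\delta\in(0,1/2]$ and $A\subseteq[0,1]^{d_1}\times\cdots\times[0,1]^{d_n}$ is measurable with $|A|\ge\delta$, then there is an interval $I\subseteq(0,\infty)$ such that for every $\lambda\in I$
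\[(x_1+\lambda U_1\Delta_1)\times\cdots\times(x_n+\lambda U_n\Delta_n)\subseteq A\]
for some $x_i\in\R^{d_i}$ and $U_i\in SO(d_i)$, and
\begin{itemize}
\item[(a)] $|I|\ge\delta^C$ if no $\Delta_i$ is a planar triangle;
\item[(b)] $|I|\ge\exp(-\log^C(2/\delta))$ if $n=1$ and $\Delta_1$ is a planar triangle;
\item[(c)] $|I|\ge\exp(-\exp(\log^C(2/\delta)))$ in all cases.
\end{itemize}
\end{theorem}

Durcik and Stip\v{c}i\'c \cite{DS} proved this for $d_i\ge k_i+1$, with $|I|\ge\exp(-\delta^{-C})$. Their theorem extended results of Bourgain \cite{Bou} on a single simplex and of Durcik and Kova\v{c} \cite{DK} on boxes, and it improved the iterated exponential bound of Lyall and Magyar \cite{LM}. More recently, Lott, Magyar and Ponagandla \cite{LMP} found one scale $\lambda\ge\delta^C$ for a single integral simplex when $d_1\ge4k_1+8$, and Magyar and Sun \cite{MS} treated all spherical configurations in sufficiently high dimensions. Part (a) covers the whole range of \cite{DS}, and also simplices of full dimension $d_i=k_i\ge3$.

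The next proposition shows that the range of dimensions cannot be enlarged, that the bounds in (a) and (b) have the right shape, and that planar triangles must be excluded from (a).

\begin{proposition}\label{sharp}
The following hold even if reflections of the simplices are allowed.
\begin{itemize}
\item[(i)] If $d_1=k_1=1$, then $|I|$ has no positive lower bound in terms of $\delta$.
\item[(ii)] There are always sets for which necessarily $|I|\le C\delta^{1/d_1}$.
\item[(iii)] Let $\Delta_1=\{0,1,\tau\}\subseteq\C=\R^2$, where $\tau\notin\R$ is an algebraic integer with a real conjugate. For all small $\delta$ there are sets for which necessarily $|I|\le\exp(-c\log^2(2/\delta))$.
\end{itemize}
\end{proposition}

The numbers $\tau$ in (iii) are dense in $\C$, since they include the non-real elements of $\Z[2^{1/3}e^{2\pi i/3}]$.

If the product may be rotated as a whole, all the factors can share one spare dimension. For instance, $n$-dimensional boxes are then found in dimension $n+1$ rather than $2n$.

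\begin{theorem}\label{second}
Let $\Delta_i\subseteq\R^{k_i}$ be the vertex sets of non-degenerate $k_i$-dimensional simplices and let $k=k_1+\cdots+k_n$. There is a constant $C$ such that every measurable $A\subseteq[0,1]^{k+1}$ with $|A|\ge\delta$, $\delta\in(0,1/2]$, contains an isometric copy of $\lambda(\Delta_1\times\cdots\times\Delta_n)$ for all $\lambda$ in an interval of length at least $\delta^C$.
\end{theorem}

As in \cite{CMP,DK,DS}, we split a counting form into structured, error and uniform parts. To obtain polynomial bounds we estimate the last two parts relative to the first, which is monotone in the scale, and then choose the scale by a maximization. Related choices of scale appear in \cite{KOS,LMP}. When planar triangles are present we use instead the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}, and the cancellation argument of Durcik, Kova\v{c} and Thiele \cite{DKT}.

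The main difficulty lies in the uniform part. In a simplex of full dimension no vertex can move while the others stay fixed, so Bourgain's argument does not apply. For $d_i\ge3$ we use that the stabilizers of two complementary faces generate the group of rigid motions. In the plane we follow the general strategy of Christ \cite{Chr} and Christ, Durcik and Roos \cite{CDR}, which reduces a smoothing inequality to an approximate functional equation for local frequencies. Most of Section \ref{sec:plane} is devoted to showing that our equation has no solutions.

We do not determine the best exponent in (a). For $n\ge2$ there remains a gap between (c) and Proposition \ref{sharp}(iii).

\medskip
\emph{Notation:} Constants $C,c>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the simplices and the dimensions. We write $P_sf(x)=\E f(x+sZ)$, where $Z$ is a standard Gaussian vector, so that $P_sP_t=P_{\sqrt{s^2+t^2}}$. Compact groups and spheres carry their invariant probability measures. We may assume that $A$ is a Borel set.

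\section{Counting forms and their decomposition}

For a tuple $T=(t^0,\ldots,t^l)$ of points in $\R^d$ let
\[\Lambda_T(f_0,\ldots,f_l)=\int_{SO(d)}\int_{\R^d}\prod_{r=0}^lf_r(x+Ut^r)\,dx\,dU,\qquad\Lambda_T(f)=\Lambda_T(f,\ldots,f).\]
Let $\mathcal H=\prod_i\{0,\ldots,k_i\}$ and $\kappa=|\mathcal H|$. Given $T_i\in(\R^{d_i})^{k_i+1}$ and $h\in\mathcal H$, put $\Pi_hT=(t_1^{h_1},\ldots,t_n^{h_n})$. For Theorem \ref{main} we use the form
\[\cC(T_1,\ldots,T_n)=\int_{SO(d_1)\times\cdots\times SO(d_n)}\int\prod_{h\in\mathcal H}\one_A(x+U\Pi_hT)\,dx\,dU.\]
For Theorem \ref{second} we set $d_i=k_i+1$, choose tuples $T_i'$ in $\R^{k_i}$ congruent to $T_i$, and use instead
\[\cC(T_1,\ldots,T_n)=\int_{O(k+1)}\int_{\R^{k+1}}\prod_{h\in\mathcal H}\one_A\big(x+U(\Pi_hT',0)\big)\,dx\,dU,\]
which does not depend on these choices. In both cases $\cC$ is continuous and $0\le\cC\le1$. Moreover, if all arguments but $T_i$ are fixed, then
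\begin{equation}\label{super}
\cC(T_1,\ldots,T_n)=\int\Lambda_{T_i}(f_\omega)\,d\omega.
\end{equation}
Here $d\omega$ is a positive measure of mass $O(1)$, the $f_\omega$ are indicators of subsets of a fixed ball, and neither depends on $T_i$. For the first form this is Fubini's theorem. For the second, we first replace $U$ by $UV$ and average over the rotations $V$ of the space spanned by $\R^{k_i}$ and the last coordinate axis. By \eqref{super}, a linear inequality between averages of the forms $\Lambda_T(f)$ can be applied in one argument of $\cC$ at a time.

Let $Z_1,\ldots,Z_n$ be the following independent random tuples. If $\Delta_i\subseteq\C$ is a planar triangle, then $Z_i=\zeta_i\Delta_i$ with $\zeta_i$ a standard Gaussian vector in $\R^2=\C$. Otherwise $Z_i$ consists of $k_i+1$ independent standard Gaussian vectors in $\R^{d_i}$. Define
\[\cN^s_\lambda=\E\,\cC(\lambda\Delta_1+sZ_1,\ldots,\lambda\Delta_n+sZ_n),\qquad M(s)=\cN^s_0.\]
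Both are continuous in $s\ge0$. We need $\cN^0_\lambda>0$ for $\lambda\in I$, and we decompose
\[\cN^0_\lambda=M(s)+(\cN^s_\lambda-M(s))+(\cN^0_\lambda-\cN^s_\lambda).\]
By the \emph{regular case} we mean the setting of Theorem \ref{main}(a) or of Theorem \ref{second}.

\begin{lemma}\label{str}
In the regular case $M(1)\gtrsim\delta^{3\kappa}$. In the setting of Theorem \ref{main}, $M(s)\ge\exp(-\log^C(2/\delta))$ for all $s\in(0,1]$.
\end{lemma}

\begin{lemma}\label{err}
\textup{(i)} In the regular case $M$ is non-increasing, and for $0<s\le\lambda$,
\[M(s)-\cN^s_\lambda\le C\big(M(s)-M(2\lambda)\big).\]
\textup{(ii)} In the setting of Theorem \ref{main}, for any $R,J\ge2$ there is $s\in[e^{-2J},e^{-J}]$ such that
\[|\cN^s_\lambda-M(s)|\lesssim R^CJ^{-c}\quad\text{for all }0<\lambda\le Rs.\]
\end{lemma}

\begin{lemma}\label{uni}
There is $\gamma>0$ such that $|\cN^s_\lambda-\cN^{2s}_\lambda|\lesssim(s/\lambda)^\gamma$ for $0<s\le\lambda\le1$. In the regular case the bound improves to $(s/\lambda)^\gamma M(s)$.
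\end{lemma}

We now deduce the theorems, starting with the regular case. Let $\theta\le1/4$ and $\epsilon\le\gamma/2$ be small positive constants, and let $\mu$ maximize $s^\epsilon M(s)$ on $(0,1]$. Then
\[\mu^\epsilon\ge M(1)\gtrsim\delta^{3\kappa},\qquad M(\mu)\le M(s)\le(\mu/s)^\epsilon M(\mu)\quad\text{for }s\le\mu.\]
For $\lambda\in I=[\mu/4,\mu/2]$ and $s=\theta\mu$, Lemmas \ref{uni} and \ref{err}(i) give
\[|\cN^0_\lambda-\cN^s_\lambda|\lesssim\sum_{j\ge1}(2^{-j}\theta)^{\gamma-\epsilon}M(\mu)\lesssim\theta^{\gamma/2}M(\mu),\qquad\cN^s_\lambda\ge\big(1-C(\theta^{-\epsilon}-1)\big)M(\mu).\]
Choosing first $\theta$ and then $\epsilon$, we obtain $\cN^0_\lambda\ge M(\mu)/2>0$. This proves Theorems \ref{main}(a) and \ref{second}.

For (c), let $\beta$ be the second lower bound in Lemma \ref{str}; we may assume that it is small. Take $R=(C/\beta)^{1/\gamma}$, so that $|\cN^0_\lambda-\cN^s_\lambda|\le\beta/3$ whenever $Rs/2\le\lambda\le1$. Then take $J=\beta^{-C'}\ge R$ so large that the error in Lemma \ref{err}(ii) is at most $\beta/3$. With the resulting $s$, we have $\cN^0_\lambda\ge\beta/3$ on $I=[Rs/2,Rs]$, and $|I|\ge e^{-2J}$.

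For (b), note that $\E\,\cN^0_{\beta|\zeta_1|}=M(\beta)\ge\beta$, and that $\beta|\zeta_1|\in[\beta^2,1/2]$ with probability $1-O(\beta^2)$. Hence $\cN^0_{\lambda_0}\ge\beta/2$ for some $\lambda_0\in[\beta^2,1/2]$. Differentiating the Gaussian density gives $|\partial_\lambda\cN^s_\lambda|\lesssim1/s$. By Lemma \ref{uni}, for $s\le\beta^2$ and $\lambda\in I=[\lambda_0,\lambda_0+s^2]$,
\[|\cN^0_\lambda-\cN^0_{\lambda_0}|\lesssim(s/\beta^2)^\gamma+s.\]
It remains to take $s=\beta^C$.

\section{The structured part: Proof of Lemma \ref{str}}

For $B\subseteq[0,1]^{d_i}$ of measure $b>0$ and $s\le1$, consider
\[S_i(B)=\E\int\prod_{r=0}^{k_i}\one_B(x+sZ_i^r)\,dx.\]
If $\Delta_i$ is not a planar triangle, then H\"older's inequality on $[-1,2]^{d_i}$ gives
\begin{equation}\label{low1}
S_i(B)=\int(P_s\one_B)^{k_i+1}\gtrsim b^{k_i+1}.
\end{equation}

For a planar triangle $\{0,v,\tau v\}$ we use Varnavides' averaging argument \cite{Var} and the following result \cite[Theorem 1.1]{JLLOS}: every subset of $\{1,\ldots,L\}^2$ of density at least $C\exp(-c(\log L)^{1/600})$ contains a corner $(p,q),(p+j,q),(p,q+j)$ with $j\ne0$. Let $L=\lceil\exp(\log^C(4/b))\rceil$. Choose $z$ uniformly in a fixed large square and $u$ uniformly in the disc $|u|\le s/L$. With probability $\gtrsim b$, the set of $(p,q)\in\{1,\ldots,L\}^2$ with $z+(p+q\tau)u\in B$ has density $\gtrsim b$, and so contains a corner. Some fixed corner therefore occurs with probability $\gtrsim bL^{-3}$. The density of $ju$ is at most $CL^2$ times that of $s\zeta_iv$. Thus
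\begin{equation}\label{low2}
S_i(B)\ge cbL^{-5}\ge\Psi(b):=\exp(-\log^{C'}(4/b)).
\end{equation}
By \eqref{low1}, the bound $S_i(B)\ge\Psi(b)$ holds for every factor.

In the setting of Theorem \ref{main} the rotations can be omitted from $M(s)$, since the laws of the $Z_i$ are rotation invariant. Let
\[m_j=\E\int\prod_{h_1,\ldots,h_j}\one_A(x_1+sZ_1^{h_1},\ldots,x_j+sZ_j^{h_j},x_{j+1},\ldots,x_n)\,dx,\]
so that $m_0=|A|$ and $m_n=M(s)$. Fixing all variables except $x_j$ and $Z_j$, we can write $m_{j-1}=\int|B_\omega|\,d\omega$ and $m_j=\int S_j(B_\omega)\,d\omega$ with a probability measure $d\omega$. Hence $m_j\ge\frac12m_{j-1}\Psi(\frac12m_{j-1})$, which proves the second claim. If there are no planar triangles, \eqref{low1} and Jensen's inequality give $m_j\gtrsim m_{j-1}^{k_j+1}$, so $M(1)\gtrsim\delta^\kappa$.

In the setting of Theorem \ref{second}, let $Y_i$ consist of $k_i+1$ independent standard Gaussian vectors in $\R^{k_i}$. The last argument works in any dimensions and in any fixed cube. Applying it to the slices of $U^{-1}A$ parallel to $\R^k$, and using Jensen's inequality again, we get $\E\,\cC(Y)\gtrsim\delta^\kappa$. The Gram matrices of $(Z_i^r-Z_i^0)_r$ and $(Y_i^r-Y_i^0)_r$ have Wishart laws with the same scale matrix, and with $k_i+1$ and $k_i$ degrees of freedom. The ratio of their densities is a constant times the square root of the determinant. Therefore
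\[M(1)=c\,\E[\cC(Y)D],\qquad D=\prod_i\big|\det(Y_i^r-Y_i^0)_{r=1}^{k_i}\big|.\]
Up to a constant, $D$ is a product of independent chi variables, so $\E D^{-1/2}<\infty$. By H\"older's inequality,
\[\delta^\kappa\lesssim\E\,\cC(Y)\le\big(\E[\cC(Y)^3D]\big)^{1/3}\big(\E D^{-1/2}\big)^{2/3}\lesssim M(1)^{1/3}.\]

\section{The error part: Proof of Lemma \ref{err}}

\subsection*{Part (i)}
Fix one factor, omit its index, and let $p\ge2$ be its number of vertices. For $f\ge0$ we have $\E\Lambda_{\lambda\Delta+sZ}(f)=\Lambda_{\lambda\Delta}(P_sf)$, which equals $\|P_sf\|_p^p$ when $\lambda=0$. By the inequalities of H\"older and Young,
\begin{equation}\label{mono}
\Lambda_{\lambda\Delta}(P_{s'}f)\le\|P_sf\|_p^p\qquad(\lambda\ge0,\ s'\ge s).
\end{equation}
In particular $M$ is non-increasing. We claim that for $s\le\lambda$ and some constant $B\ge1$,
\begin{equation}\label{defect}
\|P_sf\|_p^p-\Lambda_{\lambda\Delta}(P_sf)\le B\big(\|P_sf\|_p^p-\|P_{2\lambda}f\|_p^p\big).
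\end{equation}
For $a_1,\ldots,a_p\ge0$ we have
\[\frac1p\sum_ra_r^p-\prod_ra_r\lesssim\sum_{r,r'}\big(a_r^{p/2}-a_{r'}^{p/2}\big)^2.\]
Indeed, normalize $\max a_r=1$. The inequality is clear if $\min a_r\le1/2$. Otherwise it follows from Taylor's theorem, as the left side and its gradient vanish at $(1,\ldots,1)$. Put $v=(P_sf)^{p/2}$ and $t=\sqrt{4\lambda^2-s^2}\ge\lambda$. By this inequality and Plancherel's theorem, the left side of \eqref{defect} is at most a constant times
\[\sup_{|y|\le C\lambda}\|v-v(\cdot+y)\|_2^2\lesssim\|v\|_2^2-\|P_tv\|_2^2.\]
Jensen's inequality gives $P_tv\ge(P_{2\lambda}f)^{p/2}$, and \eqref{defect} follows.

Let $X_j$ be the expectation of $\cC$ with arguments $\lambda\Delta_i+sZ_i$ for $i\le j$ and $2\lambda Z_i$ for $i>j$. Let $X_j'$ be the same with the $j$-th argument changed to $sZ_j$. By \eqref{defect} and \eqref{mono},
\[X_j\ge BX_{j-1}-(B-1)X_j'\ge BX_{j-1}-(B-1)M(s).\]
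That is, $M(s)-X_j\le B(M(s)-X_{j-1})$. Since $X_0=M(2\lambda)$ and $X_n=\cN^s_\lambda$, this proves (i).

\subsection*{Part (ii)}
We adapt the induction of \cite{DKT}. Let $y\in\R^m$ consist of one complex dilation parameter for each planar triangle and of the positions of all vertices in each other factor. For suitable linear maps $L_h$ and
\[F(y)=\int\prod_{h=1}^\kappa\one_A(x+L_hy)\,dx,\]
we have $M(s)=P_sF(0)$, while $\cN^s_\lambda$ is an average of values $P_sF(y)$ with $|y|\lesssim\lambda$. After enlarging $R$ by a constant factor, we may assume $R^2\ge4\kappa$, and it suffices to find $s$ with $\sqrt2s\in[e^{-2J},e^{-J}]$ and
\begin{equation}\label{grad}
\sup_{|y|\le Rs}|s\nabla P_{\sqrt2s}F(y)|\lesssim R^CJ^{-c}.
\end{equation}

For $0\le l<\kappa$ and $u=(u_j^0,u_j^1)_{j\le l}\in(\R^m)^{2l}$ define
\[F_l(y,u)=\int\prod_{h>l}\ \prod_{\omega\in\{0,1\}^l}\one_A\Big(x+L_hy+\sum_{j\le l}(L_h-L_j)u_j^{\omega_j}\Big)\,dx.\]
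Then $0\le F_l\le1$, $F_0=F$, and $F_{\kappa-1}$ does not depend on $y$. A translation in $x$ shows that
\begin{equation}\label{inv}
(\nabla_{u_j^0}+\nabla_{u_j^1})F_l=\nabla_yF_l
\end{equation}
in the sense of distributions. Let $\E_l$ denote pairing with the centered Gaussian density under which all coordinates are independent, those of $y$ having variance $(R^2-l)s^2$ and those of $u$ variance $s^2$. Set
\[\Theta_l=\E_lF_l,\qquad D_l=s^2\E_l\nabla_y\cdot\nabla_yF_l,\qquad S_{l,j}=s^2\E_l\nabla_{u_j^0}\cdot\nabla_{u_j^1}F_l.\]
The heat equation and \eqref{inv} yield
\begin{equation}\label{heat}
s\,\partial_s\Theta_l=R^2D_l-2\sum_{j\le l}S_{l,j}.
\end{equation}

With the other variables fixed, $F_l=\int\Phi(x,u_j^0)\Phi(x,u_j^1)\,dx$ for a function $\Phi$. Thus $S_{l,j}$ is an average of $\int|s\nabla_vP_s\Phi(x,0)|^2dx$, where $P_s$ acts in the second variable $v$. In particular $S_{l,j}\ge0$. For $j=l$, the substitution $x\mapsto x-L_lv$ gives
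\[F_{l-1}(y+v,u)=\int\Phi_0(x)\Phi(x,v)\,dx,\]
where $\Phi_0$ is the product of the factors with $h=l$, so that $\|\Phi_0\|_2\le1$. By the Cauchy--Schwarz inequality, with $P_s$ acting in $y$,
\begin{equation}\label{cs}
\E_l|s\nabla_yP_sF_{l-1}|^2\le S_{l,l}.
\end{equation}
Since $D_{l-1}=s^2\E_l\nabla_y\cdot\nabla_yP_sF_{l-1}$, one integration by parts and \eqref{cs} give $|D_{l-1}|\lesssim S_{l,l}^{1/2}$.

Let $\overline S_l$ be the average of $S_{l,l}$ over our range of $s$ with respect to $ds/s$. As $D_{\kappa-1}=0$, integrating \eqref{heat} gives $\overline S_{\kappa-1}\le1/J$, and $\overline S_l\lesssim1/J+R^2\overline S_{l+1}^{1/2}$ for $1\le l<\kappa-1$. Hence $S_{1,1}\lesssim R^4J^{-2^{-\kappa}}$ for some $s$ in the range. For $|y|\le Rs$, the Gaussian density with center $y$ and variance $s^2$ is at most $CR^m$ times the centered one with variance $(R^2-1)s^2$. Therefore
\[|s\nabla P_{\sqrt2s}F(y)|^2\le P_s\big(|s\nabla P_sF|^2\big)(y)\lesssim R^m\E_1|s\nabla P_sF|^2\le R^mS_{1,1},\]
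which proves \eqref{grad}.

\section{The uniform part: Proof of Lemma \ref{uni}}

We need two smoothing inequalities. Below, $\sigma$ is the normalized measure on the unit sphere.

\begin{proposition}\label{smooth}
Let $\Delta=(v^0,\ldots,v^l)$ be affinely independent points in $\R^d$, where $l\ge1$, $d\ge2$ and $(l,d)\ne(2,2)$. Let $p=l+1$. There is $\gamma>0$ such that for all $y\in\R^d$,
\[|\Lambda_\Delta(f_0(\cdot+y)-f_0,f_1,\ldots,f_l)|\lesssim|y|^\gamma\prod_{r=0}^l\|f_r\|_p.\]
\end{proposition}

\begin{proposition}\label{plane}
Let $\tau\in\C$ with $\tau^2\notin\R$. Let $\psi$ be a Schwartz function on $\C$ of mean zero and $\psi_s=s^{-2}\psi(\cdot/s)$. There is $\gamma>0$ such that if $|f_j|\le1$, $f_0$ is supported in a unit square, and $0<s\le1$, then
\[\Big|\iint f_0(z)f_1(z+w)f_2(z+\tau w)\,(\sigma*\psi_s)(w)\,dz\,dw\Big|\lesssim s^\gamma.\]
\end{proposition}

To deduce Lemma \ref{uni}, we change $s$ to $2s$ in one argument at a time and use \eqref{super}. If the factor is not a planar triangle, write $P_{2s}f=P_{\sqrt3s}P_sf$ and apply Proposition \ref{smooth}, rescaled by $\lambda$, at each vertex. This gives
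\[|\Lambda_{\lambda\Delta}(P_sf)-\Lambda_{\lambda\Delta}(P_{2s}f)|\lesssim(s/\lambda)^\gamma\|P_sf\|_p^p.\]
The expectation of $\cC$ arising from $\|P_sf\|_p^p$ is at most $1$, and in the regular case it is at most $M(s)$ by \eqref{mono}. A planar triangle can be translated and labelled as $\{0,v,\tau v\}$ with an acute angle at $0$, so that $\tau^2\notin\R$. We cut the function at the first vertex into $O(\lambda^{-2})$ squares of side $\lambda|v|$, rescale, and apply Proposition \ref{plane} with $\psi$ the kernel of $P_1-P_2$. Each square contributes $O(\lambda^2(s/\lambda)^\gamma)$. This proves the lemma.

\begin{proof}[Proof of Proposition \ref{smooth}]
By H\"older's inequality we may assume $|y|\le1$. Cutting the functions into unit cubes and applying H\"older's inequality to the resulting sum, we may also assume that they are supported in a fixed ball.

Since $|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-1/2}$, Sobolev embedding shows that convolution with $\sigma$ maps $L^q$ to $L^{q'}$ for some $1<q<2$. So the form is bounded when any two functions are in $L^q$ and the others are in $L^\infty$. By multilinear interpolation it is bounded when all are in $L^{pq/2}$, and $pq/2<p$. By one more interpolation, it suffices to prove a bound $O(|y|^c)$ when $|f_r|\le1$.

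Let $G$ be the group of orientation-preserving isometries of $\R^d$, and let
\[\Phi(g)=\big(f_0(gv^0+y)-f_0(gv^0)\big)f_1(gv^1).\]
For a smooth function $a$ supported in a fixed compact subset of $G$, and a large constant $N$,
\begin{equation}\label{bil}
\Big|\int_G\Phi\,a\Big|\lesssim|y|^{1/2}\|a\|_{C^N}.
\end{equation}
To see this, normalize $|v^1-v^0|=1$. Averaging $a$ over the stabilizer of $v^0,v^1$ gives a smooth function of $x=gv^0$ and $w=gv^1-gv^0$, which we write as $\int b_\zeta(w)e^{2\pi ix\cdot\zeta}d\zeta$. Then
\[|\widehat{b_\zeta\sigma}(\xi)|\lesssim\|a\|_{C^N}(1+|\zeta|)^{-d-1}(1+|\xi|)^{-1/2}.\]
Now \eqref{bil} follows from Plancherel's theorem and $|e^{2\pi iy\cdot(\xi+\zeta)}-1|\lesssim|y|^{1/2}|\xi+\zeta|^{1/2}$. This settles the case $l=1$.

In the remaining cases $d\ge3$. Adding vertices, with functions equal to $1$ on a large ball, we may assume $l=d$. Let $K_1\cong SO(d-1)$ and $K_2\cong SO(2)$ be the pointwise stabilizers in $G$ of $\{v^0,v^1\}$ and $\{v^2,\ldots,v^d\}$.

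We claim that they generate $G$. They generate a connected Lie subgroup $H$, with Lie algebra $\mathfrak h$. The subalgebra $\mathfrak{so}(d-1)$ is maximal in $\mathfrak{so}(d)$, and the linear part of $K_2$ moves $v^1-v^0$. So $\mathfrak h$ projects onto $\mathfrak{so}(d)$, and therefore contains either all translations or no non-zero one. In the latter case $\mathfrak h\cong\mathfrak{so}(d)$, so $H$ is compact and fixes a point. This point lies in the affine hulls of both $\{v^0,v^1\}$ and $\{v^2,\ldots,v^d\}$, which are disjoint. The claim follows.

Let $E_j\Phi(g)=\int_{K_j}\Phi(gu)\,du$. These operators are orthogonal projections on $L^2(G)$, and $\mathcal T=E_1E_2E_1$ is positive. The function $\Phi$ is fixed by $E_1$ and $\prod_{r\ge2}f_r(gv^r)$ is fixed by $E_2$. If $\Lambda$ denotes the form to be estimated, the Cauchy--Schwarz inequality and the spectral theorem give
\[|\Lambda|^{2m}\lesssim_m\langle\mathcal T\Phi,\Phi\rangle^m\lesssim_m\langle\mathcal T^m\Phi,\Phi\rangle=\iint\Phi(gu)\overline{\Phi(g)}\,d\nu(u)\,dg.\]
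Here $\nu$ is the image of Haar measure under the multiplication map $(K_1\times K_2\times K_1)^m\to G$. The images of these maps exhaust $G$, so we can fix $m$ for which the image has positive measure. By Sard's theorem this real analytic map is a submersion at some point.

We finish with an argument of Ricci and Stein \cite{RS}; see also \cite[Section 7]{CNSW}. Let $\mathcal J$ be the sum of the squares of the maximal minors of the differential, in invariant frames. It is a non-zero analytic function on a compact connected manifold, so $\{\mathcal J<2\eta\}$ has measure $O(\eta^c)$. Invariant vector fields on $G$ lift to vector fields whose coefficients are smooth functions divided by $\mathcal J$. Cutting off smoothly to $\{\mathcal J>\eta\}$ and integrating by parts, we find that $\nu$ is the sum of a measure of mass $O(\eta^c)$ and a function with $C^N$ norm $O(\eta^{-C})$. By \eqref{bil}, $|\Lambda|^{2m}\lesssim\eta^c+\eta^{-C}|y|^{1/2}$. We take $\eta$ to be a small power of $|y|$.
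\end{proof}

\section{Triangles in the plane: Proof of Proposition \ref{plane}}\label{sec:plane}

Denote the form by $\Lambda$. At the cost of an error $O(s)$ we may assume that all $f_j$ are supported in a fixed square. Put
\[(\tau_0,\tau_1,\tau_2)=(0,1,\tau),\qquad z_j=z+\tau_jw,\qquad\chi_\xi(z)=\exp(2\pi i\,\xi\cdot z),\]
where $z\cdot z'=\Re(\bar zz')$. We also write $z\times z'=\Im(\bar zz')$.

Suppose that $|\Lambda|\ge\alpha$, where $0<\alpha\le1/2$, and that $s\le\alpha^{C_0}$. It suffices to reach a contradiction when $C_0$ is a large constant. We write $X\lessapprox Y$ or $X=\tO(Y)$ for $|X|\le\alpha^{-C}Y$ with $C$ independent of $C_0$, and $X\approx1$ if $X$ and $1/X$ are both $\tO(1)$. Thus $\tO(s^c)$ is negligible for each fixed $c>0$.

A set of diameter $\tO(1)$ is called \emph{large} if its measure is $\gtrapprox1$. We use three facts repeatedly.
\begin{itemize}
\item By Fubini's theorem, we can \emph{fix} some variables of a large set and keep a large set of the others.
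\item By the Cauchy--Schwarz inequality, we can \emph{double} a variable: if $S$ is large, then so is $\{(x,y,y'):(x,y),(x,y')\in S\}$.
\item By the usual sublevel set estimate, a polynomial or trigonometric polynomial of bounded degree is $\gtrapprox$ its largest coefficient, in absolute value, on a large part of any large set.
\end{itemize}

\subsection*{Reduction to a functional equation}
Divide the plane into squares $Q$ of side $\ell=s^{7/8}$, and let $\|f\|_*=\sup_{Q,\xi}|\fint_Qf\overline{\chi_\xi}|$.

\begin{lemma}\label{control}
Suppose that two arguments of $\Lambda$ are bounded by $1$, and that the third, $f$, satisfies $\fint_Q|f|^2\le1$ for all $Q$. Then $|\Lambda|\lesssim s^c\|f\|_\infty+\|f\|_*^{1/4}$.
\end{lemma}

\begin{proof}
After a translation in $z$, the integrand is $f'(z)f(z+\gamma_1w)f''(z+\gamma_2w)$ with distinct non-zero $\gamma_1,\gamma_2$. Write $\sigma=\int\sigma_b\,d\sigma(b)$, where $\sigma_b$ is the uniform probability measure on the arc of length $\theta=s^{1/4}$ centered at $b$. For $0\le u\le\ell$, translation by $iub$ and rotation by the angle $u$ differ on this arc by $O(\ell\theta)$. So translation by $iub$ changes $\sigma_b*\psi_s$ by $O(\ell\theta/s+\ell/\theta)=O(s^{1/8})$ in $L^1$. Averaging in $u$ and applying the Cauchy--Schwarz inequality in $z,w,b$, we get
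\[|\Lambda|^2\lesssim s^{1/4}\|f\|_\infty^2+\E_{b,u,u'}\Big|\iint\phi(z+\gamma_1w)\phi''(z+\gamma_2w)\,(\sigma_b*|\psi_s|)(w)\,dz\,dw\Big|.\]
Here $\phi=f\,\overline{f(\cdot+y)}$ with $y=i\gamma_1(u'-u)b$, and $\|\phi''\|_\infty+\|\phi''\|_2\lesssim1$.

Let $\phi_\ell$ be equal on each $Q$ to $c_Q(y)=\fint_Q\phi$. Poincar\'e's inequality gives $\|\phi-\phi_\ell\|_{H^{-1/2}}\lesssim\ell^{1/2}\|\phi\|_2$, and van der Corput's lemma gives $|\widehat{\sigma_b}(\xi)|\lesssim\theta^{-1}(1+|\xi|)^{-1/2}$. So the double integral is $O(\|\phi_\ell\|_1+s^{3/16}\|f\|_\infty^2)$.

We have $|c_Q|\lesssim1$, and $\fint_{|y|\le C\ell}|c_Q(y)|^2dy\lesssim\|f\|_*^2$ by Plancherel's theorem. The random vector $y$ satisfies $|y|\le\eta\ell$ with probability $O(\eta)$, and elsewhere it has density $O(\eta^{-1}\ell^{-2})$. Thus $\E\|\phi_\ell\|_1\lesssim\eta+\eta^{-1}\|f\|_*$. Take $\eta=\|f\|_*^{1/2}$.
\end{proof}

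Call a function \emph{elementary} if on each $Q$ it equals $c\chi_\xi$, with $|c|\le1$ and $\xi$ depending on $Q$. Let $R=C\alpha^{-4}$. On each $Q$, repeatedly subtract from $f_0$ its projection onto a character with coefficient at least $1/R$ in modulus. Each step lowers the mean square by at least $R^{-2}$. So $f_0$ is a sum of at most $R^2$ elementary functions and a remainder, which contributes at most $\alpha/2$ by Lemma \ref{control}. We may therefore replace $f_0$ by an elementary function and keep $|\Lambda|\gtrapprox1$. We do the same for $f_1$ and then for $f_2$, with larger values $R=\tO(1)$. Let $\xi_j(z)$ be the frequency of $f_j$ on the square containing $z$.

Let $\ell'=s^{15/16}$, and let $y\in[0,\ell']^2$ and $u\in[0,\ell']$ be uniformly distributed. Then
\[\Lambda=\iint\Big(\E_{y,u}\int\prod_jf_j\big(z+y+\tau_j(we^{iu}+v)\big)\psi_s(v)\,dv\Big)\,dz\,d\sigma(w).\]
The pairs $(z,w)$ for which some $z_j$ is within $C\ell'$ of the boundary of its square contribute $O(\ell'/\ell)$. For the others, write $\xi_j=\xi_j(z_j)$ and $\zeta=\xi_1+\bar\tau\xi_2$. The inner expression is then bounded by
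\[|\E\chi_{\xi_0+\xi_1+\xi_2}(y)|\,|\widehat\psi(-s\zeta)|\,|\E\chi_\zeta(we^{iu})|+O(s).\]
So all three factors are $\gtrapprox1$ on a large set $E\subseteq\C\times S^1$. On $E$ this forces $|\xi_0+\xi_1+\xi_2|\lessapprox1/\ell'$ and, as $\widehat\psi(0)=0$, also $s|\zeta|\approx1$. Then $|\zeta|\ell'^2$ is negligible, so the last factor gives $|\zeta\times w|\lessapprox1/\ell'$. Put $\epsilon=s^{1/16}$, $t=t(z,w)=s\,\zeta\cdot w$, and
\[\eta_0=s\bar\tau\xi_0,\qquad\eta_1=s(1-\bar\tau)\xi_1,\qquad\eta_2=s\bar\tau(\bar\tau-1)\xi_2.\]
We conclude that for $(z,w)\in E$ and $j,l\in\{0,1,2\}$,
\begin{equation}\label{fe}
\eta_j(z_j)-\eta_l(z_l)=t\,(\bar\tau_j-\bar\tau_l)w+\tO(\epsilon),\qquad t\in\R,\quad t\approx1.
\end{equation}

We show in four steps that \eqref{fe} is impossible, replacing $E$ by a large subset a bounded number of times. Let $E_j=\{z_j:(z,w)\in E\}$. Whenever we are going to restrict $z_j$, we first discard the points of $E_j$ whose fibers in $E$ are small. After that, every large subset of $E_j$ comes from a large subset of $E$.

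\subsection*{Step 1: continuity}
Fix $j\ne l$, and let $\vartheta=\tau_j-\tau_l$ and $\rho=\vartheta/\bar\vartheta$. Call $x=z_j$ and $\tilde x=\tilde z_j$ \emph{linked} if $(z,w),(\tilde z,\tilde w)\in E$ and $z_l=\tilde z_l$. In that case $x-\tilde x=\vartheta(w-\tilde w)$ and
\begin{equation}\label{link}
\rho(\eta_j(x)-\eta_j(\tilde x))=\vartheta(tw-\tilde t\tilde w)+\tO(\epsilon)=\tO(1).
\end{equation}
Let $\epsilon\le R\le1$. Since $(tw-\tilde t\tilde w)\cdot(w-\tilde w)=\frac12(t+\tilde t)|w-\tilde w|^2$, linked pairs at distance at most $R$ satisfy
\begin{equation}\label{korn}
\rho(\eta_j(x)-\eta_j(\tilde x))\cdot(x-\tilde x)=\tO(R^2).
\end{equation}
These pairs form a set of measure $\gtrapprox R^2$. Indeed, doubling $w$ within arcs of length $cR$ gives a set of triples $(z_l,w,\tilde w)$ of measure $\gtrapprox R$, on most of which $|w\times\tilde w|\gtrapprox R$. The map to $(x,\tilde x)$ is at most two-to-one, with Jacobian $|\vartheta|^2|w\times\tilde w|$.

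Suppose that $|\eta_j(x)-\eta_j(\tilde x)|\lessapprox\Omega$ for these pairs. Doubling and fixing the second point, we find $\gtrapprox R^{-2}$ squares of side $R$, mutually $2R$-separated, with the following property. For each there are points $y_1,y_2$ and a subset $X$ of measure $\gtrapprox R^2$ such that every $x\in X$ is linked to both $y_m$, with $|x-y_m|\le R$ and $|(x-y_1)\times(x-y_2)|\gtrapprox R^2$. For $x,x'\in X$, subtracting two instances of \eqref{korn} gives
\[\rho(\eta_j(x)-\eta_j(x'))\cdot(x-y_m)=\tO(R^2+\Omega|x-x'|),\qquad m=1,2.\]
Restricting $z_j$ to the union of the sets $X$, we obtain
\[|\eta_j(x)-\eta_j(x')|\lessapprox R+\Omega|x-x'|/R\qquad(x,x'\in E_j,\ |x-x'|\le R).\]

Let $r=\epsilon^{1/2}$. For each $j$ and each $\varrho\in\{r,r^2\}$, apply this first with $(R,\Omega)=(\varrho^{1/3},1)$ and then with $(R,\Omega)=(\varrho^{2/3},\varrho^{1/3})$. The result is
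\begin{equation}\label{cont}
|\eta_j(x)-\eta_j(x')|\lessapprox\varrho^{2/3}\qquad(x,x'\in E_j,\ |x-x'|\lesssim\varrho,\ \varrho\in\{r,r^2\}).
\end{equation}

\subsection*{Step 2: the dependence of $t$ on $w$}
Put $\epsilon_1=r^{1/3}$. We show that, on a large subset of $E$,
\begin{equation}\label{trig}
t(z,w)=\mathcal P_z(w)+\tO(\epsilon_1),
\end{equation}
where $\mathcal P_z$ is a real trigonometric polynomial of degree at most $2$ with coefficients $\tO(1)$.

There are $\gtrapprox r^{-2}$ disjoint squares $z_*+r[0,1)^2$ for which $Y=\{y\in[0,1)^2:z_*+ry\in E_0\}$ is large. We work in one of them, with $z=z_*+ry$ and $\eta(y)=\eta_0(z)/r$. For $j=1,2$ let $\rho_j=\tau_j/\bar\tau_j$, so that $\rho_1=1$ and $\rho_2\notin\R$. To $(z,w)\in E$ attach the unit vector
\[e=i\frac{z_j-z_*}{|z_j-z_*|}=i\frac{\tau_j}{|\tau_j|}w+O(r).\]
For fixed $y\in Y$ the map $w\mapsto e$ is bi-Lipschitz, so these vectors form a large set $D_j(y)$. By \eqref{fe} and \eqref{cont}, $t=T_j(e)+\tO(r^{2/3})$ for a function $T_j$ of $e$ alone. Also by \eqref{fe},
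\[\rho_j\eta_0(z)\cdot e=\rho_j\eta_j(z_j)\cdot e+t\,r\,y\cdot e+\tO(r^2).\]
If two points have the same $e$, and $y-\tilde y$ is parallel to $e$, then $|z_j-\tilde z_j|\lesssim r^2$. So \eqref{cont} gives
\begin{equation}\label{flat}
\rho_j(\eta(y)-\eta(\tilde y))\cdot e=T_j(e)\,(y-\tilde y)\cdot e+\tO(\epsilon_1)\quad\text{if }e\in D_j(y)\cap D_j(\tilde y),\ y-\tilde y\parallel e.
\end{equation}

We claim that $\eta$ is within $\tO(\epsilon_1)$ of a real affine map on a large subset of $Y$. Choose $e_1,e_2$ such that $Y_1=\{y:e_1,e_2\in D_1(y)\}$ is large, and such that $e_1\times e_2$, $\bar\rho_2e_1\times e_2$ and $e_1\times\bar\rho_2e_2$ are $\approx1$. Let $(m_{jl})$ be the matrix of multiplication by $\bar\rho_2$ in the basis $e_1,e_2$. Its determinant is $1$, and since $\rho_2\notin\R$, all four entries are $\approx1$. By \eqref{flat} with $j=1$, there are functions $F,G$ such that for $y=ae_1+be_2\in Y_1$,
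\begin{equation}\label{FG}
\eta(y)\cdot e_1=T_1(e_1)a+F(b)+\tO(\epsilon_1),\qquad\eta(y)\cdot e_2=T_1(e_2)b+G(a)+\tO(\epsilon_1).
\end{equation}

Doubling along lines gives a large set of pairs $y,\tilde y\in Y_1$ whose direction $(y-\tilde y)/|y-\tilde y|$ lies in $D_2(y)\cap D_2(\tilde y)$. Write $y-\tilde y=pe_1+qe_2$ and
\[F^*(b,q)=\frac{F(b)-F(b-q)}q,\quad G^*(a,p)=\frac{G(a)-G(a-p)}p,\quad\mu(x)=\frac{m_{21}x+m_{22}}{m_{11}x+m_{12}}.\]
Keep a large set $S$ of the quadruples $(a,b,p,q)$ on which $p$, $q$ and $m_{j1}p+m_{j2}q$, $j=1,2$, are $\approx1$. Inserting \eqref{FG} into \eqref{flat} with $j=2$, we get on $S$
\[F^*(b,q)+\tfrac pq\,\mu\big(\tfrac pq\big)G^*(a,p)=\varphi(p,q)+\tO(\epsilon_1),\]
where $\varphi$ is positively homogeneous of degree $0$. Double all variables except the direction of $(p,q)$. This gives a large set of tuples such that $(a,b,p,q)$ and $(a',b',up,uq)$ lie in $S$, with $u>0$. Subtraction removes $\varphi$:
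\[F^\circ(q)+\tfrac pq\,\mu\big(\tfrac pq\big)G^\circ(p)=\tO(\epsilon_1),\]
where $F^\circ(q)=F^*(b,q)-F^*(b',uq)$ and $G^\circ(p)=G^*(a,p)-G^*(a',up)$.

Now double $p$ and then $q$, and eliminate $F^\circ(q)$, $F^\circ(q')$ and $G^\circ(p')$ from the four resulting relations. We obtain
\[\Big(\mu\big(\tfrac pq\big)\mu\big(\tfrac{p'}{q'}\big)-\mu\big(\tfrac p{q'}\big)\mu\big(\tfrac{p'}q\big)\Big)G^\circ(p)=\tO(\epsilon_1).\]
The bracket, multiplied by its four denominators, equals
\[(p-p')\Big(\frac1q-\frac1{q'}\Big)\Big(m_{11}m_{21}\frac{pp'}{qq'}-m_{12}m_{22}\Big),\]
which is $\approx1$ on a large part of our set. There $G^*(a,p)=G^*(a',up)+\tO(\epsilon_1)$. Take $up$ as a variable in place of $u$, and fix $a'$, $up$ and $\tilde y$. It follows that $G(a)$ is affine up to $\tO(\epsilon_1)$ for $y$ in a large subset of $Y_1$. Repeating the argument inside this subset, with $e_1$ and $e_2$ exchanged, gives the same for $F$. By \eqref{FG} the claim holds on a large set $Y'$.

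Let $L$ be the linear part of the affine map. For a large set of $(y,e)$ with $y\in Y'$ and $e\in D_1(y)$, we can apply \eqref{flat} with some $\tilde y\in Y'$ at distance $\approx1$ from $y$. This gives $T_1(e)=Le\cdot e+\tO(\epsilon_1)$. The trigonometric polynomial $Le\cdot e$ is thus $\tO(1)$ on a large set, so its coefficients are $\tO(1)$. Since $e=iw+O(r)$, taking the union over the squares proves \eqref{trig}.

\subsection*{Step 3: a smooth approximation}
Consider linked pairs $z,y\in E_0$, with $j=0$ and $l=1$, so that $z+w=y+\tilde w$. As in Step 1, there is a large set of them with $1\lessapprox|z-y|\le1$ and with a fixed sign of $w\times\tilde w$. Then $w$ and $\tilde w$ are smooth functions of $(z,y)$, with derivatives $\tO(1)$. By \eqref{link} and \eqref{trig},
\[(\eta_0(z)-\eta_0(y))\times w=\mathcal P_y(\tilde w)\,\tilde w\times w+\tO(\epsilon_1).\]
Double $y$ to $y_1,y_2$. For fixed $z$, the vector $w(z,y)$ is uniformly distributed on the circle as $y$ ranges over the unit disc about $z$. So we may assume $w(z,y_1)\times w(z,y_2)\approx1$. Fix $y_1,y_2$, note that $\eta_0(y_1)-\eta_0(y_2)=\tO(1)$, and solve the two linear equations for $\eta_0(z)-\eta_0(y_1)$. After restricting $z$ to a suitable disc of radius $\approx1$, we have
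\[\eta_0=H+\tO(\epsilon_1)\quad\text{on }E_0,\]
where $H$ is smooth on the disc and its derivatives of orders $1,2,3$ are $\tO(1)$.

\subsection*{Step 4: the contradiction}
Let $j\in\{1,2\}$ and $x\in E_j$. Put $v=\tau_je^{i\theta}$ and
\[W(\theta)=\rho_j\big(\eta_j(x)-H(x-v)\big)/v\]
on the arc where $x-v$ lies in the disc. By \eqref{fe}, $W=t+\tO(\epsilon_1)$ when $(x-v,e^{i\theta})\in E$. In particular $\Im W=\tO(\epsilon_1)$ there, and $\|W\|_{C^3}\lessapprox1$.

If $g$ is a real function on an arc with $\|g\|_{C^2}\lessapprox1$ and $b\le1$, then $\{|g|\le a,\,|g'|\ge b\}$ has measure $\tO(a/b^2)$. Indeed, it is covered by $\tO(1/b)$ intervals on which $|g'|\ge b/2$. Applying this to $\Im W$ and then to $\Im W'$, and removing a negligible part of $E$, we may assume that $|\Im W'|\le\epsilon_1^{1/3}$ and $|\Im W''|\le\epsilon_1^{1/9}$ on $E$, for both values of $j$.

Let $p=\rho_j\partial H$ and $q=\rho_j\bar\partial H$, evaluated at $z=x-v$. Differentiation in $\theta$ gives
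\[W'=i\Big(p-q\frac{\bar v}v-W\Big),\qquad W''=p-3q\frac{\bar v}v-W+i\Big(p'-q'\frac{\bar v}v\Big).\]
Now fix a point $z$ with a large fiber in $E$. The derivatives $p',q'$ are real linear in $v$, so the last term of $W''$ contains only the frequencies $\pm1,\pm3$. The trigonometric polynomial $\Im(W''+W)$ is $\tO(\epsilon_1^{1/9})$ on a large set, and hence so are its coefficients. The frequencies $0$ and $\pm2$ give
\[\Im(\rho_j\partial H(z))=\tO(\epsilon_1^{1/9})\quad(j=1,2),\qquad\bar\partial H(z)=\tO(\epsilon_1^{1/9}).\]
As $\rho_1=1$ and $\rho_2\notin\R$, also $\partial H(z)=\tO(\epsilon_1^{1/9})$. The formula for $W'$ now gives $t=\tO(\epsilon_1^{1/9})$, contradicting $t\approx1$. This proves Proposition \ref{plane}.

\section{Examples: Proof of Proposition \ref{sharp}}

In each example $A$ is the product of a set $A_1\subseteq[0,1]^{d_1}$ with full cubes. For (i), let $A_1$ consist of the $x$ for which the fractional part of $Nx$ is less than $1/2$, with $N$ a large integer. It avoids all distances in $N^{-1}(\Z+1/2)$. For (ii), let $A_1$ be a cube of volume $\delta$.

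For (iii) we apply Behrend's construction \cite{Beh} to a real conjugate $\tau'$ of $\tau$. The ring $\Gamma=\Z[\tau]$ is a lattice in $V=\Gamma\otimes\R$, which is a product of copies of $\R$ and $\C$. Let $\iota:\C\to V$ be the inclusion of the factor corresponding to $\tau$, and let $\pi:V\to\R$ be the projection onto the factor corresponding to $\tau'$. Fix a sufficiently small ball $B$ about $0$ in $V$. Let $m$ be a large integer and $N=2^m$.

By averaging, there are $\theta_0,\ldots,\theta_m\in V/\Gamma$ and a set of $z\in[0,1]^2$ of measure at least $c^{m+1}$ for which each $\iota(N^jz)+\theta_j$ has a representative $b_j(z)\in B$. Let $p(z)=(\pi b_j(z))_{j=0}^m$. On a subset $A'$ of measure at least $e^{-Cm}$, the quantity $|p(z)|^2$ stays in an interval of length $N^{-5}$.

Suppose that $z_0=z$, $z_1=z+w$ and $z_2=z+\tau w$ lie in $A'$. Then $b_j(z_2)=(1-\tau)b_j(z_0)+\tau b_j(z_1)$, because the difference of the two sides is a small element of $\Gamma$. Therefore
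\[\tau'(1-\tau')|p(z_1)-p(z_0)|^2=(1-\tau')|p(z_0)|^2+\tau'|p(z_1)|^2-|p(z_2)|^2=O(N^{-5}).\]
If $|w|\ge N^{-m}$, choose $j$ with $1\le|N^jw|\le N$. Then $\iota(N^jw)-b_j(z_1)+b_j(z_0)$ is a non-zero algebraic integer of norm $O(N^2N^{-5/2})$, which is impossible for large $m$. So $|w|<2^{-m^2}$.

Finally, let $A_1$ be the intersection of $A'$ with a translate of its mirror image, chosen so that $|A_1|\ge|A'|^2/4$. It contains no isometric copy of $\lambda\Delta_1$ with $\lambda\ge2^{-m^2}$. Taking $m=\lfloor c\log(2/\delta)\rfloor$ completes the proof.

\end{document}
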